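\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cla}[pro]{Claim}
\theoremstyle{definition}
\newtheorem{df}[pro]{Definition}
\newtheorem{cnd}[pro]{Condition}
\newtheorem{rem}[pro]{Remark}

\newcommand{\Nn}{\mathbb N_0}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tvn}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\crn}[1]{\textup{\textsc{crn}#1}}

\title{\Large Counting molecules suffices to classify\\ seemingly stable chemical kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agazzi and Mattingly exhibited three reaction networks which differ in a single reaction and whose stochastic dynamics are, respectively, positive recurrent, null recurrent and transient. We give a short proof of their theorem, including the exponential convergence and the estimates on the invariant measures. Our Lyapunov functions depend only on the total number of molecules, except on two lines of the lattice, and no matching across interfaces is required. In the positive recurrent case the convergence turns out to be uniform in the initial condition.
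\end{abstract}

\section{Introduction}

A chemical reaction network (\textsc{crn}) with mass action kinetics can be modeled by a differential equation for the concentrations or by a Markov jump process for the molecule counts. Stability of the first model does not imply stability of the second, because a reaction switches off when one of its inputs is scarce. For strongly endotactic networks this was shown independently by Anderson, Cappelletti, Kim and Nguyen \cite{ACKN} and by Agazzi and Mattingly \cite{AM}. The latter found three nearly identical networks realizing the three possible recurrence types. Most of their proof is devoted to the two recurrent examples: they cut the quadrant into dominance regions, solve a Poisson equation in each, and join the solutions by means of a curvature condition on the interfaces.

The closest later work is by Laurence and Robert \cite[Proposition~13]{LR}. They note that only one reaction increases the total number of molecules, and they prove positive recurrence for a family of networks containing the first example by Filonov's criterion, in which the drift is estimated at a stopping time. That result gives no rate of convergence and does not cover the null recurrent example, for which we know of no proof other than \cite{AM}. The recent work on the recurrence conjecture \cite{AACLM,CC,Peng} assumes weak reversibility, which fails for all three networks.

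In this paper we prove the whole theorem of \cite{AM}, starting from the same observation as \cite{LR}. What we add is a comparison of two rates. Away from the two lowest lines of the lattice, a population of size $N$ shrinks at rate at least of order $N^3$, while in the two recurrent examples it jumps onto those lines at rate $O(N)$. A Lyapunov function may therefore be multiplied by any constant on those lines at no cost, and the problem of joining local solutions disappears.

\subsection{The model}

For $k\in\{0,1,2\}$, the network \crn{$k$} of \cite{AM} is
\[
 \emptyset\rightharpoonup A+B\,,\qquad kA+B\rightharpoonup kA\,,\qquad 5A+2B\rightharpoonup 3B\rightharpoonup 2A\,.
\]
As in \cite{AM}, all rate constants equal $1$ (other values are discussed in Remark~\ref{r:rates}). A state $x=(x_1,x_2)\in\Nn^2$ records the numbers of molecules of $A$ and $B$. Write $|x|:=x_1+x_2$ and $(n)_j:=n(n-1)\cdots(n-j+1)$, with $(n)_0:=1$. The four reactions have the following vectors $c^i$ and rates $\Lambda_i$:
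\[
\begin{array}{c|cccc}
 & r_1 & r_2 & r_3 & r_4\\ \hline
 c^i & (1,1) & (0,-1) & (-5,1) & (2,-3)\\
 \Lambda_i(x) & 1 & (x_1)_k\,x_2 & (x_1)_5\,(x_2)_2 & (x_2)_3\\
 \text{change in }|x| & +2 & -1 & -4 & -1
\end{array}
\]
We study the jump process $X_t$ with generator
\[
 \LL F(x)=\sum_{i=1}^4\Lambda_i(x)\big(F(x+c^i)-F(x)\big)
\]
and transition kernel $\PP_t$. Since $|X_t|$ increases only through $r_1$, which fires at rate $1$, the process does not explode. A nonzero measure $\mu$ is \emph{invariant} if $\mu\PP_t=\mu$ for all $t$.

\subsection{The main result}

We use the notions of stability of \cite{AM}.

\begin{df}
Let $\tau_\KK$ be the hitting time of $\KK\subset\Nn^2$. The process is \emph{recurrent} if there is a finite $\KK$ with $\Prob_x(\tau_\KK<\infty)=1$ for all $x$, and \emph{transient} otherwise. A recurrent process is \emph{positive recurrent} if there is a finite $\KK$ with $\E_x\tau_\KK<\infty$ for all $x$, and \emph{null recurrent} otherwise.
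\end{df}

By Lemma~\ref{l:access} below, each network has one closed communicating class, which is accessible from every state. The proofs also give the same classification for that class in the usual sense of return times to a point.

\begin{cnd}[Stability]\label{c:stab}
The function $V\colon\Nn^2\to[0,\infty)$ has finite sublevel sets, the function $\varphi\colon[0,\infty)\to[0,\infty)$ is monotone, and $\LL V\le K\one_\KK-\varphi(V)$ for a constant $K>0$ and a finite set $\KK$.
\end{cnd}

\begin{pro}\label{p:main}
For \crn0 and \crn1 there exist pairs $(V,\varphi)$ satisfying Condition~\ref{c:stab} with $\varphi>0$. Moreover:
\begin{enumerate}
\item[(a)] \crn0 is positive recurrent, with a unique invariant probability measure $\mu_0$. There is $\rho<1$ such that, for all probability measures $\nu,\nu'$ and all $t>0$,
\begin{equation}\label{e:conv}
 \tvn{\nu\PP_t-\nu'\PP_t}\le2\rho^t\,\tvn{\nu-\nu'}\,.
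\end{equation}
\item[(b)] \crn1 is null recurrent, with a $\sigma$-finite invariant measure $\mu_1$ that is unique up to a constant factor.
\item[(c)] \crn2 is transient.
\end{enumerate}
For $k\in\{0,1\}$, every pair satisfying Condition~\ref{c:stab} for \crn{$k$} obeys $\int\varphi(V)\dd\mu_k<\infty$. Furthermore, $(1+|x|)^p$ is $\mu_0$-integrable for all $p\in\mathbb R$ and $\mu_1$-integrable for all $p<0$.
\end{pro}

This contains the main result of \cite{AM}. The two convergence estimates stated there are the cases $(\nu,\nu')=(\delta_x,\delta_y)$ and $(\delta_x,\mu_0)$ of \eqref{e:conv}, now with constants independent of $x$ and $y$. The range $p<0$ is optimal, since $\mu_1$ has infinite mass.

In Section~\ref{s:boundary} we follow the process along the horizontal axis, which proves (c) and rules out positive recurrence in (b). In Section~\ref{s:lyap} we prove one estimate on the generator and apply it to two explicit functions. Section~\ref{s:large} concludes by the classical arguments of Foster and Doeblin. From the literature we use only textbook facts on Markov chains.

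\section{Boundary dynamics}\label{s:boundary}

We first determine which states communicate.

\begin{lem}\label{l:access}
In \crn{$k$}, every state leads to every $(a,b)$ with $a\ge k$. In particular, \crn0 is irreducible. In \crn1 no jump ends at $(0,0)$, $(0,1)$ or $(0,2)$, and the process is irreducible on the remaining states.
\end{lem}

\begin{proof}
Fire $r_1$ until $x_1\ge a$, $x_1\equiv a \pmod 5$ and $x_2\ge b+2$. Then fire $r_3$ until $x_1=a$, and finally $r_2$, which is possible because $a\ge k$, until $x_2=b$. For $k=1$, the jumps ending on $\{x_1=0\}$ are exactly the jumps $(5,b-1)\to(0,b)$ with $b\ge3$.
\end{proof}

The networks behave differently in the strip
\[
 \TT:=\{x\in\Nn^2: x_2\le1\}\,,
\]
where $r_3$ and $r_4$ are switched off. Let $\sigma$ be the exit time from $\TT$. The following computation is the one in \cite[Section~2]{AM}, and we repeat it for completeness.

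\begin{cla}\label{c:strip}
Let $n\ge2$. Then $\Prob_{(n,0)}(\sigma=\infty)>0$ for \crn2, and $\E_{(n,0)}\sigma=\infty$ for \crn1. Consequently \crn2 is transient and \crn1 is not positive recurrent.
\end{cla}

\begin{proof}
The process waits at $(j-1,0)$ for a time of mean $1$ and then jumps to $(j,1)$. From there it moves to $(j,0)$ at rate $(j)_k$ and leaves $\TT$ at rate $1$. Started at $(n,0)$, it therefore visits $(m,0)$ before time $\sigma$ with probability
\[
 p_m=\prod_{j=n+1}^m\frac{(j)_k}{1+(j)_k}\,,\qquad m\ge n\,.
\]
For $k=2$ we get $\Prob_{(n,0)}(\sigma=\infty)=\lim_m p_m>0$, because $\sum_j(1+j(j-1))^{-1}<\infty$. For $k=1$ we get $p_m=(n+1)/(m+1)$, so $\E_{(n,0)}\sigma\ge\sum_mp_m=\infty$.

The first jump increases $x_1$, and no jump from $\TT$ decreases it. Hence $\sigma$ is a lower bound for the return time to $(n,0)$, and also for $\tau_\KK$ whenever $\KK\subset\{x_1<n\}$. This covers every finite $\KK$ if $n$ is large enough.
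\end{proof}

\section{Global Lyapunov functions}\label{s:lyap}

From now on $k\in\{0,1\}$.

\subsection{The generator outside the strip}

The next lemma treats the whole complement of $\TT$ at once. The values of the function on $\TT$ enter only through their size.

\begin{lem}\label{l:bulk}
Let $F\colon\Nn^2\to[0,\infty)$ satisfy $F(x)=f(|x|)$ for $x\notin\TT$, where $f$ is nonnegative and nondecreasing on the positive integers. If $x\notin\TT$ and $N:=|x|\ge12$, then
\begin{equation}\label{e:bulk}
 \LL F(x)\le f(N+2)-f(N)-\frac{N^3}{27}\big(f(N)-f(N-1)\big)+24N^k\max_{|z|=N-1}F(z)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $m:=\max(x_1,x_2)\ge N/2\ge6$. If $m=x_2$, then $\Lambda_4(x)=(m)_3$. If $m=x_1$, then $\Lambda_3(x)\ge(m)_3$, because $x_2\ge2$. In both cases
\[
 \Lambda_3(x)+\Lambda_4(x)\ge(m-2)^3\ge N^3/27\,.
\]
At the endpoint $z$ of each possible jump from $x$, use $F(z)\le f(|z|)+F(z)\one_\TT(z)$. Since $r_2$, $r_3$ and $r_4$ lower $|x|$ by at least $1$, the increments of $f$ contribute at most the terms of \eqref{e:bulk} that involve $f$. The only jumps into $\TT$ are $r_2$ when $x_2=2$, with rate at most $2N^k$, and $r_4$ when $x_2\in\{3,4\}$, with rate at most $24$. Both end on $\{|z|=N-1\}$, which gives the last term.
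\end{proof}

\subsection{Verification of the stability condition}

Fix $\delta>0$ and $c>1$ with $kc\delta<1$. This allows every $\delta>0$ for \crn0 and every $\delta\in(0,1)$ for \crn1. Set $M:=2/(1-kc\delta)$ and
\begin{equation}\label{e:V}
 V(x):=\begin{cases}
 M(x_1+c)^\delta & \text{for } x_2=0\,,\\
 Mx_1^\delta & \text{for } x_2=1\,,\\
 |x|^\delta & \text{for } x_2\ge2\,.
 \end{cases}
\end{equation}
The shift $c$ makes $V$ drop when the process leaves the axis, and the factor $M$ makes it drop when the process leaves the strip. On $\TT$ this is a variant of the function used near the axis in \cite{AM}. Line-dependent shifts are also a familiar device for random walks on strips \cite{LW}, and appear for reaction networks in \cite{AACLM}.

\begin{lem}\label{l:V}
For some $\gamma>0$, the function \eqref{e:V} satisfies Condition~\ref{c:stab} with $\varphi(v)=\gamma(1+v)^{1-1/\delta}$.
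\end{lem}

\begin{proof}
On the two lines of $\TT$ we have, as $n\to\infty$,
\begin{align*}
 \LL V(n,0)&=M\big((n+1)^\delta-(n+c)^\delta\big)=-\big(M\delta(c-1)+o(1)\big)\,n^{\delta-1}\,,\\
 \LL V(n,1)&=(n+3)^\delta-Mn^\delta+Mn^k\big((n+c)^\delta-n^\delta\big)\\
 &=\big(1-M+Mkc\delta+o(1)\big)\,n^\delta=-(1+o(1))\,n^\delta\,.
\end{align*}
Outside $\TT$, Lemma~\ref{l:bulk} with $f(N)=N^\delta$ gives, as $N=|x|\to\infty$,
\[
 \LL V(x)\le-\frac{\delta}{27}N^{\delta+2}+O(N^{\delta+1})\,.
\]
Hence $\LL V(x)\le-\gamma'|x|^{\delta-1}$ outside a finite set, for some $\gamma'>0$. The claim follows because the ratio $(1+V(x))/(1+|x|)^\delta$ is bounded away from $0$ and $\infty$.
\end{proof}

\subsection{A bounded function for \crn0}

For \crn0 the same estimate applies to a bounded function, which will give the uniformity in \eqref{e:conv}. Let
\[
 U(x):=\begin{cases}
 4 & \text{for } x_2=0\,,\\
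 3 & \text{for } x_2=1\,,\\
 1-1/|x| & \text{for } x_2\ge2\,.
 \end{cases}
\]

\begin{lem}\label{l:U}
For \crn0 we have $\LL U\le-1$ outside a finite set.
\end{lem}

\begin{proof}
On the strip, $\LL U(n,0)=3-4=-1$ and $\LL U(n,1)\le(1-3)+(4-3)=-1$. Outside it, apply Lemma~\ref{l:bulk} with $f(N)=1-1/N$. Since $f(N)-f(N-1)\ge N^{-2}$, we obtain $\LL U(x)\le1-|x|/27+96$ for $|x|\ge12$.
\end{proof}

\section{Large time asymptotics}\label{s:large}

We now complete the proof of Proposition~\ref{p:main}, using two standard facts. First, if $F,h\ge0$ and $\LL F\le K\one_\KK-h$ with $K\ge0$, then for every stopping time $\tau$
\begin{equation}\label{e:dynkin}
 \E_x\int_0^\tau h(X_t)\dd t\le F(x)+K\,\E_x\int_0^\tau\one_\KK(X_t)\dd t\,.
\end{equation}
This is Dynkin's formula at the time $\tau\wedge n\wedge\inf\{t:|X_t|\ge n\}$, followed by monotone convergence as $n\to\infty$.

Second, consider an irreducible recurrent Markov jump process on a countable set. Let $x_*$ be a state and $T$ the time of the first return to $x_*$ after leaving it. Then
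\begin{equation}\label{e:cycle}
 \mu(z):=\E_{x_*}\int_0^T\one_{\{X_t=z\}}\dd t
\end{equation}
is finite for each $z$ and defines an invariant measure, and every $\sigma$-finite invariant measure is a multiple of $\mu$ \cite[Section~3.5]{Norris}. We take $x_*:=(2,0)$, which is accessible from every state by Lemma~\ref{l:access}.

\subsection{Recurrence and the invariant measure}

Let $V$ and $\KK$ be given by Lemma~\ref{l:V}. Then $V(X_{t\wedge\tau_\KK})$ is a nonnegative supermartingale, so its paths are almost surely bounded. On $\{\tau_\KK=\infty\}$ the process thus stays forever in some finite set. This has probability zero, because repeated firing of $r_1$ leads out of any finite set. Hence \crn0 and \crn1 are recurrent, and \crn1 is null recurrent by Claim~\ref{c:strip}.

The process visits the finite set $\KK$ at arbitrarily large times, and each point of $\KK$ leads to $x_*$. So $x_*$ is a recurrent state, and \eqref{e:cycle} is the unique invariant measure on its class, up to a constant factor. By Lemma~\ref{l:access} this class is all of $\Nn^2$, except for three states of \crn1 which cannot be entered and are left at rate $1$. At such a state $z$, any $\sigma$-finite invariant measure $\mu'$ satisfies $\mu'(z)=e^{-t}\mu'(z)$, so $\mu'(z)=0$. Uniqueness therefore holds on $\Nn^2$.

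Now let $(V,\varphi)$ be any pair satisfying Condition~\ref{c:stab}. Taking $x=x_*$ and $\tau=T$ in \eqref{e:dynkin} gives
\[
 \int\varphi(V)\dd\mu\le V(x_*)+K\mu(\KK)<\infty\,.
\]
For the pairs of Lemma~\ref{l:V} this says that $(1+|x|)^{\delta-1}$ is integrable, for all $\delta>0$ if $k=0$ and for all $\delta\in(0,1)$ if $k=1$. The stated moment bounds follow. For \crn1 we set $\mu_1:=\mu$. For \crn0, the choice $\delta=1$ shows that the total mass $\E_{x_*}T$ of $\mu$ is finite, and we normalize $\mu$ to obtain $\mu_0$.

\subsection{Convergence to the invariant measure}

It remains to finish (a). Let $\KK\ni x_*$ be a finite set outside which $\LL U\le-1$. By \eqref{e:dynkin} with $F=U$, $h=1$ and $\tau=\tau_\KK$,
\[
 \E_x\tau_\KK\le4\qquad\text{for all }x\in\Nn^2\,.
\]
In particular \crn0 is positive recurrent, and $\Prob_x(\tau_\KK\le8)\ge1/2$. After hitting $\KK$, the process may reach $x_*$ in one unit of time and then stay there until time $9$. As $x_*$ is left at rate $1$, the strong Markov property yields
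\[
 \PP_9(x,x_*)\ge\alpha:=\tfrac12\,e^{-8}\min_{z\in\KK}\PP_1(z,x_*)>0\qquad\text{for all }x\in\Nn^2\,.
\]
Thus $\PP_9(x,\cdot)=\alpha\delta_{x_*}+(1-\alpha)Q(x,\cdot)$ for a Markov kernel $Q$, and $(\nu-\nu')\PP_9=(1-\alpha)(\nu-\nu')Q$ for all probability measures $\nu,\nu'$. Markov kernels do not increase the total variation norm, so
\[
 \tvn{\nu\PP_t-\nu'\PP_t}\le(1-\alpha)^{\lfloor t/9\rfloor}\tvn{\nu-\nu'}\,.
\]
Since $\alpha\le1/2$, this gives \eqref{e:conv} with $\rho=(1-\alpha)^{1/9}$, and Proposition~\ref{p:main} is proved.\qed

\begin{rem}\label{r:rates}
The choice of rate constants matters in (b). Multiply $\Lambda_i$ by $\kappa_i>0$ and rescale time so that $\kappa_1=1$. Lemma~\ref{l:bulk} holds with other constants in place of $27$ and $24$. Lemma~\ref{l:V} holds with $\kappa_2kc\delta$ in place of $kc\delta$, and Lemma~\ref{l:U} holds with the values $\kappa_2+3$ and $\kappa_2+2$ in place of $4$ and $3$. In Claim~\ref{c:strip}, the rate $(j)_k$ becomes $\kappa_2(j)_k$. The same proof then gives (a) and (c) for all rate constants, and (b) when $\kappa_2\ge\kappa_1$. When $\kappa_2<\kappa_1$, however, $\delta=1$ is admissible for \crn1. Then $\varphi$ is a positive constant, and \crn1 is positive recurrent by \eqref{e:dynkin}.
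\end{rem}

\end{document}
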